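\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\E}{E}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The shortest confidence intervals after sample trimming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sample trimming gives up some units in exchange for a more precise estimate of the treatment effect on the rest. \citet{ku} proved that the doubly-robust estimator is asymptotically linear after trimming, provided that overlap is uniform, the trimming region converges, and the regressions satisfy a product rate condition. We strengthen this theorem and determine the best that any trimming procedure can do. First, we prove an expansion that is uniform over cut-offs and needs neither uniform overlap nor convergence of the trimming rule. Second, we give a randomized rule that keeps as many units, still targets their unweighted average effect, and has strictly smaller variance than every rule covered by their theorem that trims a positive fraction. The ratio can be arbitrarily large. Finally, we find the minimax length of a confidence interval, with its exact constant, over all data-dependent subsets that contain a given fraction of the sample, whether or not the rate condition holds. Reporting the shortest interval from a menu of trimming rules is asymptotically valid and attains the bound for equal-tailed intervals, even if all but one of the rules are arbitrary.
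\end{abstract}

\section{Introduction}
\label{sec:intro}

When a few units contribute most of the noise in an observational study, analysts often set them aside and report the average treatment effect on those that remain. If $k(x)$ denotes the variance contributed by a unit with covariates $x$, the effect on a fixed region $A$ can be estimated with asymptotic variance
\begin{equation}
V_A=\frac{\E[k(X)\one\{X\in A\}]}{\pr(X\in A)^2},
\label{eq:VA}
\end{equation}
and the best regions have the form $\{k\le\gamma\}$ \citep{crump}. \citet{ku} extended this theory to regions and regressions fitted by machine learning. Their main result, Theorem~1 of that paper, states that the augmented inverse propensity weighted (AIPW) estimator, centered at the average effect on the units actually kept, is asymptotically linear with variance $V_{\bar A}$, where $\bar A$ is the limit of the fitted region. It assumes uniform overlap, uniform convergence of the estimate of $k$, convergence of the cut-off, bounded densities, and a product rate condition.

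This raises a basic question. Suppose that we must keep at least a fraction $p$ of the sample, and may choose these units in any way we like. How short can a valid confidence interval for their average effect be? In this paper we answer the question to first order. The answer is smaller than \eqref{eq:VA} suggests.

\paragraph{Priority trimming}
Instead of discarding every unit with $k(X_i)>\gamma$, we keep it with probability $w(X_i)=\min\{1,\gamma/k(X_i)\}$. The target is still the unweighted average effect on a known list of units. Each noisy unit on the list now has discarded counterparts with similar covariates, and their outcomes help to estimate its effect. Using them lowers the variance to $\E[w^2k]/(\E w)^2$.

\paragraph{Inference after trimming}
Theorem~\ref{thm:linear} gives an expansion for both this rule and the usual one. It is uniform in the cut-offs, identifies the bias, and contains the cross-fitted case of the theorem of \citet{ku}. Theorem~\ref{thm:short} then removes the need to choose a rule in advance. An analyst may try several scores and all cut-offs, and report the shortest interval without a correction for selection. Only one score on the menu needs to be consistent, at no particular rate, and for Euclidean covariates such a score is always available.

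\paragraph{Optimality}
Theorem~\ref{thm:lower} gives matching lower bounds. They apply to every estimator and every way of choosing the subset, including choices that depend on the outcomes. They also cover regressions that are too slow for the product rate condition, where the best retention probabilities become $\min\{1,\gamma/k,Me(1-e)\}$, with $e$ the propensity score. The cut-off $\gamma$ controls variance and the cut-off $M$ controls bias. One consequence is that no rule whose region converges to a proper subpopulation can be optimal, whichever estimator is used with it.

\subsection{Related work}

The closest work is \citet{ku}, whose estimand and heteroscedasticity-aware score we adopt. They build on \citet{crump}, \citet{yang} and \citet{dml}. Later work has mostly studied other estimands: a smoothed effect defined by the true propensity \citep{branson}, or the untrimmed effect under weak overlap \citep{ma,dorn}. \citet{snoop} give confidence bands over a range of trimming cut-offs. \citet{fava} and \citet{he} study the dependence between folds that arises when cross-fitted learners do not converge.

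It is known that weighting by $1/k$ gives a smaller variance than trimming, for a weighted estimand \citep{crump06,li}. Capped inverse-variance weights appear in \citet{dc}, for estimating an untrimmed effect when effects are bounded. \citet{poirier} show that a weighted estimand equals the average effect on a population subgroup $\{U\le w(X)\}$, with $U$ uniform, and find the largest such subgroup. We use the same construction in the sample, and borrow its name from priority sampling \citep{duffield}. \citet{kallus} choose an unweighted subsample of given size together with a linear estimator, by minimizing worst-case error over a kernel ball, and prove root-$n$ consistency. Our additions are the exact bound over all data-dependent subsets of a given size, and a doubly-robust procedure that attains it.

Our lower bound is set in the structure-agnostic model of \citet{bkw}. In that model \citet{jin} find the minimax rate, up to constants, for an effect with a given weight function. We take the random-sign perturbations from these papers and from \citet{robins}. Intervals that allow for worst-case bias follow \citet{donoho} and \citet{ak}.

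\section{Model and notation}
\label{sec:model}

We observe $n$ independent copies of $(X,Z,Y)$ with law $\P$. Here $X\in\mathcal X$, the treatment $Z\in\{0,1\}$ is unconfounded given $X$, and $Y=Y(Z)$. Let $e(x)$ be the propensity score, let $\mu_z(x)$ and $\sigma_z^2(x)$ be the conditional mean and variance of $Y(z)$, and put $\tau=\mu_1-\mu_0$ and $\eps=Y-\mu_Z(X)$. We assume that $0<e(X)<1$ and $\E\eps^2<\infty$, but not that $e$ is bounded away from $0$ and $1$. Except in Theorem~\ref{thm:linear}, we also assume $\sigma_0^2(X),\sigma_1^2(X)>0$. Define
\[
k=\frac{\sigma_1^2}{e}+\frac{\sigma_0^2}{1-e},\qquad
\rho=\frac1{e(1-e)},\qquad
\kappa(x,z)=\frac z{e(x)}-\frac{1-z}{1-e(x)}.
\]
Then $|\kappa|\le\rho$, $\rho\ge4$ and $\E[\kappa^2\eps^2\mid X]=k(X)$.

For $S\subseteq\{1,\dots,n\}$, write $f_S=|S|^{-1}\sum_{i\in S}f(X_i)$. As in \citet{ku}, the estimand is $\tau_S$, where $S$ is the set of units kept.

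We write $\P f$ for the integral over a fresh observation, with any fitted functions held fixed. If $f$ differs between cross-fitting folds, the integral also averages over the folds. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\P)$ and $L^\infty(\P)$, and put $\|w\|_k^2=\P(w^2k)$. Throughout, $0<p<1$, $0<\alpha<1/2$ and $c_\alpha=\Phi^{-1}(1-\alpha/2)$.

To compare upper and lower bounds, we let the sampling law vary with $n$. A sequence $Q_n$ of laws in this model \emph{approaches} $\P$ if three conditions hold: $X$ has the same law under $Q_n$ as under $\P$; the functions $e_n,\sigma^2_{0,n},\sigma^2_{1,n}$ of $Q_n$ converge in probability to $e,\sigma_0^2,\sigma_1^2$; and the squared residuals are uniformly integrable under $Q_n$. Theorems~\ref{thm:linear} and~\ref{thm:short} hold along every such sequence, and in particular when $Q_n=\P$. The estimand and the residuals $\eps_i$ are then computed from the means $\mu_{z,n}$ of $Q_n$, while $k,\rho,\kappa$ always refer to $\P$.

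\section{Trimming methods}
\label{sec:methods}

We describe a trimming method by the probability $\hat w(x)$ with which it keeps a unit. Let $\hat\mu_0,\hat\mu_1,\hat e$ be fitted regressions, let $\hat\rho,\hat\kappa,\hat\eps$ be the resulting plug-in estimates, and let $\hat k\ge0$ be a fitted score, typically an estimate of $k$.

\subsection{Choices of $\hat w$}

Fix a constant $\bar M<\infty$. For cut-offs $\theta=(\gamma,M)\in(0,\infty]\times(0,\bar M]$, we consider two rules.
\begin{description}
\item[Threshold trimming:] $\hat w_\theta=\one\{\hat k\le\gamma,\ \hat\rho\le M\}$.
\item[Priority trimming:] $\hat w_\theta=\min\{1,\ \gamma/\hat k,\ M/\hat\rho\}$.
\end{description}
Both satisfy $\hat w_\theta\hat\rho\le M$. Draw independent uniform variables $U_1,\dots,U_n$ on $(0,1)$, independently of the data, and keep the units in $\hat S_\theta=\{i:U_i\le\hat w_\theta(X_i)\}$. With $\hat\pi_\theta=|\hat S_\theta|/n$, our estimator and its standard error are
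\begin{gather}
\hat\tau_\theta=\frac1{|\hat S_\theta|}\Bigl\{\sum_{i\in\hat S_\theta}(\hat\mu_1-\hat\mu_0)(X_i)+\sum_{i=1}^n\hat w_\theta(X_i)\hat\kappa_i\hat\eps_i\Bigr\},
\label{eq:est}\\
\hat s_\theta=\frac{\sqrt{\hat v_\theta/n}}{\hat\pi_\theta},\qquad
\hat v_\theta=\frac1n\sum_{i=1}^n\{\hat w_\theta(X_i)\hat\kappa_i\hat\eps_i\}^2 .\notag
\end{gather}
For threshold trimming the $U_i$ play no role, and \eqref{eq:est} is the AIPW estimator on the trimmed sample. For priority trimming, the second sum uses the residuals of all $n$ units.

\subsection{Choices of $\gamma$ and $M$}

We will see that retention probabilities $w$ lead to the asymptotic variance $\|w\|_k^2/(\P w)^2$. Let $\gamma_p$ be the solution of $\P\min(1,\gamma/k)=p$, and put
\[
w_p=\min(1,\gamma_p/k),\qquad V^*(p)=\|w_p\|_k^2/p^2 .
\]

\begin{proposition}
\label{prop:frontier}
The minimum of $\|w\|_k^2/(\P w)^2$ over $0\le w\le1$ with $\P w\ge p$ is $V^*(p)$, which is finite and positive. Moreover, $V^*(p)<V_A$ for every region with $p\le\pr(X\in A)<1$.
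\end{proposition}

If the product of the regression errors is at most $r_n$, there is also a bias of size at most $r_n\|w\rho\|_\infty/\P w$. A standard error $s$ and a bias bound $B$ call for an interval of half-length $H(s,B)=c_\alpha s+B$. We therefore define
\begin{equation}
L_n(p,\bar M)=\frac1p\inf\Bigl\{H\bigl(n^{-1/2}\|w\|_k,\ r_n\|w\rho\|_\infty\bigr):\ 0\le w\le\min(1,\bar M/\rho),\ \P w=p\Bigr\}
\label{eq:L}
\end{equation}
and $L_n(p)=L_n(p,\infty)$, with $0\cdot\infty=0$. When $r_n=0$, we have $L_n(p)=c_\alpha\{V^*(p)/n\}^{1/2}$. By Lemma~\ref{lem:water}, it is enough in \eqref{eq:L} to consider priority rules $w=\min(1,\gamma/k,M/\rho)$.

The constant $\bar M$ costs little. Lemma~\ref{lem:cap} shows that $L_n(p,\bar M)=L_n(p)$ once $\bar M\ge\|w_p\rho\|_\infty$. This norm is finite under uniform overlap, and also when the conditional variances are bounded below. In all cases, $L_n(p,\bar M)/L_n(p)\to1$ as $\bar M\to\infty$, uniformly in $n$.

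\section{Inference after trimming}
\label{sec:inference}

We first analyze a given rule, then a rule selected from the data, and finally all possible rules. Proofs are in Appendix~\ref{sec:proofs}.

\subsection{Asymptotic linearity of the AIPW estimator}

\begin{assumption}
\label{ass:fit}
The sample is divided into a fixed number of equal folds. The functions $\hat\mu_0,\hat\mu_1$ and $\hat e\in(0,1)$ used on fold $j$ are computed without that fold. The score used on fold $j$ lies in a class $\mathcal K_j$ of finite non-negative functions, also determined without that fold. This class is closed under multiplication by non-negative constants, and is VC-subgraph with bounded index. The choice of $\hat k$ within $\mathcal K_j$ may depend on the whole sample.
\end{assumption}

Every cross-fitted score qualifies, with $\mathcal K_j$ the set of its multiples. So does a score selected from finitely many cross-fitted ones, or fitted in-sample from a fixed class of this kind. We assume the usual pointwise measurability of the resulting function classes, which is automatic for finitely many cross-fitted scores.

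\begin{assumption}
\label{ass:mu}
The error $\hat D=\max_z|\hat\mu_z-\mu_{z,n}|$ satisfies $\|\hat D\|=o_P(1)$.
\end{assumption}

The bias of \eqref{eq:est} is governed by
\[
\beta_\theta=\P\Bigl[\hat w_\theta(\hat e-e_n)\Bigl\{\frac{\hat\mu_1-\mu_{1,n}}{\hat e}+\frac{\hat\mu_0-\mu_{0,n}}{1-\hat e}\Bigr\}\Bigr].
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
|\beta_\theta|\le M\,\|(\hat e-e_n)\one\{\hat w_\theta>0\}\|\cdot\|\hat D\one\{\hat w_\theta>0\}\| .
\label{eq:bias}
\end{equation}
We say that $\hat k$ \emph{converges to} a finite function $\bar k$ if $\P\min(1,|\hat k-\bar k|)=o_P(1)$.

\begin{theorem}
\label{thm:linear}
Under Assumptions~\ref{ass:fit} and~\ref{ass:mu}, the following hold for both rules.
\begin{enumerate}
\item[(a)] Uniformly over all scores in the classes $\mathcal K_j$ and all $\theta$ with $\hat\pi_\theta>0$,
\begin{equation}
\hat\pi_\theta(\hat\tau_\theta-\tau_{\hat S_\theta})=\frac1n\sum_{i=1}^n\hat w_\theta(X_i)\hat\kappa_i\eps_i+\beta_\theta+o_P(n^{-1/2}).
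\label{eq:expand}
\end{equation}
\item[(b)] Suppose that $\|\hat e-e\|=o_P(1)$ and that $\hat k$ converges to $\bar k$. Define $w_\theta$ like $\hat w_\theta$, but from $\bar k$ and $\rho$. Let $\Theta\subset(0,\infty]\times(0,\bar M]$ be compact. For threshold trimming, suppose that $\pr\{\bar k(X)=\gamma\}=\pr\{\rho(X)=M\}=0$ for $(\gamma,M)\in\Theta$. Then, uniformly on $\Theta$, we may replace $\hat w_\theta\hat\kappa$ by $w_\theta\kappa$ in \eqref{eq:expand}, and
\[
\hat\pi_\theta=\P w_\theta+o_P(1),\qquad\hat v_\theta=\|w_\theta\|_k^2+o_P(1).
\]
If $\hat\theta\in\Theta$ converges in probability to $\bar\theta$, $\P w_{\bar\theta}>0$ and $\beta_{\hat\theta}=o_P(n^{-1/2})$, then
\begin{equation}
\hat\tau_{\hat\theta}-\tau_{\hat S_{\hat\theta}}=\frac1{\P w_{\bar\theta}}\cdot\frac1n\sum_{i=1}^nw_{\bar\theta}(X_i)\kappa_i\eps_i+o_P(n^{-1/2}).
\label{eq:iid}
\end{equation}
\item[(c)] Suppose instead that $\hat k$, $\hat e$ and $\hat\theta$ use no outcomes outside a non-random set of $o(n)$ units. If $\beta_{\hat\theta}=o_P(n^{-1/2})$ and $1/\hat v_{\hat\theta}=O_P(1)$, then $(\hat\tau_{\hat\theta}-\tau_{\hat S_{\hat\theta}})/\hat s_{\hat\theta}\xrightarrow{d}N(0,1)$.
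\end{enumerate}
\end{theorem}

To recover the cross-fitted case of Theorem~1 of \citet{ku}, use threshold trimming in \eqref{eq:iid}, with $M$ larger than both $\rho$ and $\hat\rho$. They assume that $\rho$ is bounded, and their proof uses that $\hat\rho$ is bounded. Their rate condition makes \eqref{eq:bias} negligible. We do not treat their Donsker alternative to cross-fitting $\hat\mu_z$ and $\hat e$.

Part (c) needs no convergence of the score or the cut-offs. It covers cross-fitted propensity trimming with any cut-off computed from covariates and treatments, and it covers an arbitrary variance model fitted on a pilot sample. Some restriction is needed for normality, as Section~\ref{sec:examples} shows.

\subsection{Reporting the shortest interval}

We now let the data choose the rule, and replace the rate condition by a bound on the errors.

\begin{assumption}
\label{ass:rate}
We have $\|\hat e-e_n\|=o_P(1)$ and $\|\hat e-e_n\|\cdot\|\hat D\|\le r_n+o_P(n^{-1/2})$, where $r_n\ge0$ is a known sequence.
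\end{assumption}

The usual product rate condition is the case $r_n=0$. Fix a finite menu of scores. A \emph{candidate} consists of a score from the menu, one of the two rules, and cut-offs $\theta$ with $\hat\pi_\theta\ge p$. Its interval has center $\hat\tau_\theta$ and half-length
\[
\hat\ell_\theta=c_\alpha\hat s_\theta+Mr_n/\hat\pi_\theta .
\]
Let $\hat S$, $\hat\tau$ and $\hat\ell$ belong to a candidate that minimizes the half-length, up to a factor $1+o(1)$.

\begin{theorem}
\label{thm:short}
Suppose that Assumptions~\ref{ass:fit}--\ref{ass:rate} hold, that $\P\min(1,\bar M/\rho)>p$, and that at least one score on the menu converges to $k$. Then $\hat\ell/L_n(p,\bar M)\to1$ in probability, and
\[
\limsup_n\pr(\tau_{\hat S}>\hat\tau+\hat\ell)\le\alpha/2,\qquad
\limsup_n\pr(\tau_{\hat S}<\hat\tau-\hat\ell)\le\alpha/2 .
\]
If $r_n=0$ and $\bar M\ge\|w_p\rho\|_\infty$, then
\[
\sqrt n(\hat\tau-\tau_{\hat S})=\frac1{p\sqrt n}\sum_{i=1}^nw_p(X_i)\kappa_i\eps_i+o_P(1)\xrightarrow{d}N\{0,V^*(p)\}.
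\]
\end{theorem}

For a fixed law with $\mathcal X\subseteq\R^d$ and $\E Y^2<\infty$, the condition on the menu can always be met. The function $k$ is a continuous function of the regressions of $Z$, $ZY$, $ZY^2$, $(1-Z)Y$ and $(1-Z)Y^2$ on $X$, and nearest-neighbor regression is $L^1$-consistent for every integrable response \citep{stone}. Once this plug-in score is on the menu, the analyst's own cross-fitted scores can be arbitrary.

\citet[Appendix~B.1]{ku} caution that choosing the cut-off to minimize the realized standard error invalidates inference. Here that choice is asymptotically harmless. The criterion in \eqref{eq:L} is convex, and its near-minimizers are close to one another. A candidate can therefore win only if its normalized retention probabilities are nearly non-random.

\subsection{A matching lower bound}

For the lower bound we give the analyst more help. They are told $\P$, whose regressions play the role of the fitted ones, and they are told that the sampling law is close to it. Let $a_n\to0$ with $\sqrt n\,a_n\to\infty$, let $0\le b_n\to0$, and put $r_n=a_nb_n$. Call $Q_n$ \emph{compatible} if it approaches $\P$ and
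\[
\bigl\|\max_z|\mu_{z,n}-\mu_z|\bigr\|\le a_n,\qquad\|e_n-e\|\le b_n .
\]
A \emph{procedure} is any function of the data and of independent randomness that returns a non-empty subset $S$ and an interval for $\tau_S$.

An interval that need not control its two tails separately can be somewhat shorter when there is bias. Let $\tilde H(s,B)$ be the $1-\alpha$ quantile of $|N(B,s^2)|$, and define $\tilde L_n$ by using $\tilde H$ in place of $H$ in \eqref{eq:L}. The two definitions agree when $r_n=0$.

\begin{theorem}
\label{thm:lower}
Suppose that the law of $X$ is non-atomic, or that $b_n\equiv0$. Consider a procedure such that, with probability tending to one under $\P$, $|S|\ge pn$ and the half-length is at most a number $\ell_n$.
\begin{enumerate}
\item[(a)] If its coverage is at least $1-\alpha-o(1)$ along every compatible sequence, then
\[\liminf_n\ell_n/\tilde L_n(p)\ge1.\]
\item[(b)] If it misses on each side with probability at most $\alpha/2+o(1)$ along every compatible sequence, then
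\[\liminf_n\ell_n/L_n(p)\ge1.\]
\item[(c)] If it has the coverage in (a), and under $\P$ the set $S$ differs from $\{i:X_i\in A\}$ by $o_P(n)$ units for a fixed region $A$, then $\liminf_n\sqrt n\,\ell_n\ge c_\alpha V_A^{1/2}$.
\end{enumerate}
The first two bounds are sharp. For every $\delta>0$, priority trimming meets the conditions of (a) with $\ell_n=(1+\delta)\tilde L_n(p)$, and those of (b) with $\ell_n=(1+\delta)L_n(p)$.
\end{theorem}

Taking $b_n\equiv0$ shows that $V^*(p)$ is the efficiency bound for trimming, even when the propensity score is known. Part (b) shows that the interval of Theorem~\ref{thm:short}, with $\bar M$ large, is optimal among equal-tailed intervals at every rate $r_n\to0$. Since $\tilde L_n(p)\ge4r_n$, no choice of subset gives intervals of length $O(n^{-1/2})$ when $\sqrt n\,r_n\to\infty$. Finally, the convergence assumption of \citet{ku} places their rules under part (c). Their estimator is thus efficient for the units it keeps, but by Proposition~\ref{prop:frontier} an equally large set of units admits a shorter interval.

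\section{Simultaneous trimming}
\label{sec:simul}

An analyst may wish to see the estimates before deciding how much to trim. \citet{ku} allow this over a finite grid of trimming fractions. Because Theorem~\ref{thm:linear} is uniform, no grid is needed. Draw independent standard normal variables $g_1,\dots,g_n$, and let $\hat c$ be the $1-\alpha$ quantile, given the data, of
\[
\sup_{\theta\in\Theta}\,(n\hat v_\theta)^{-1/2}\Bigl|\sum_{i=1}^ng_i\hat w_\theta(X_i)\hat\kappa_i\hat\eps_i\Bigr| .
\]

\begin{theorem}
\label{thm:band}
In the setting of Theorem~\ref{thm:linear}(b) with $Q_n=\P$, suppose that $\inf_\Theta\|w_\theta\|_k>0$ and $\sup_\Theta|\beta_\theta|=o_P(n^{-1/2})$. Then
\[
\pr\bigl(|\hat\tau_\theta-\tau_{\hat S_\theta}|\le\hat c\,\hat s_\theta\text{ for all }\theta\in\Theta\bigr)\to1-\alpha .
\]
\end{theorem}

For priority trimming with $M$ fixed, the sets $\hat S_\theta$ are nested, and units enter in increasing order of $U_i\hat k(X_i)$. If $\bar k=k$, this single ordering attains $V^*(p)$ at every $p$ with $\|w_p\rho\|_\infty\le M$.

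\section{Examples}
\label{sec:examples}

The following examples are calculations of limiting variances. We have not run simulations.

\paragraph{Weak overlap}
Let $e(X)$ be uniform on $(0,1)$ and $\sigma_0=\sigma_1=1$, so that the untrimmed variance is infinite. Keeping propensities in $[0.1,0.9]$ retains $80\%$ of the sample, with $V_A=2\log(9)/0.64\approx6.87$. Priority trimming with $\gamma=1/\{t(1-t)\}$, where $t<1/2$, gives
\[
p=\frac{1-2t+4t^2/3}{1-t},\qquad p^2V^*(p)=2\log\frac{1-t}t+\gamma(p-1+2t).
\]
Hence $V^*(0.8)\approx6.13$. At $t=0.1$ it keeps $90.4\%$ of the sample with variance $6.79$, so it discards less than half as many units and is still more precise.

\paragraph{A noisy subgroup}
Let $k=1$ on $89\%$ of the population and $k=1000$ on the rest, and take $p=0.9$. Every region of probability at least $p$ has $V_A>13.4$, whereas $V^*(p)\approx2.22$. For general $p$, let $k=\delta^{-2}$ on a set of probability $1-p+\delta$, and $k=1$ elsewhere. Then $V_A\ge1/\delta$, while $V^*(p)\le\{1+1/(1-p)\}/p^2$. The gain is therefore unbounded at every $p$.

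\paragraph{An unstable score}
Let $X$ be uniform on $[-1,1]$, $\hat e=e=1/2$ and $\hat\mu_z=\mu_z=0$, and let $Y$ be independent standard normal noise. Use two folds. Let $G_{j,\pm}$ be $n^{-1/2}$ times the sum of $\kappa_i\eps_i$ over units of fold $j$ with $\pm X_i>0$, and let $s_j$ be the sign of $G_{j,+}-G_{j,-}$. On fold $j$, threshold the score $2-s_{3-j}x$ at $\gamma=2$, with $M>4$. The studentized estimator is $(G_{1,s_2}+G_{2,s_1})/\sqrt2+o_P(1)$. The four $G_{j,\pm}$ tend to independent standard normals, so its limit has variance $1+1/\pi$. Thus the convergence assumption of \citet{ku} cannot simply be deleted from their central limit theorem. Theorem~\ref{thm:short} nevertheless allows this score on the menu.

\section{Interpretive issues}

Priority trimming returns a list of units and an interval for their unweighted average effect. The list contains every unit that threshold trimming keeps at the same cut-offs, together with a random sample of the others. Like cross-fitting folds, the $U_i$ should be drawn once. The list no longer has a description as a fixed region of covariate space, and Theorem~\ref{thm:lower}(c) shows that the gain cannot be had while keeping such a description.

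Moving to a weighted estimand would give no further gain. The proof of Theorem~\ref{thm:lower}(a) and (b) uses only that the estimand's weights are non-negative, sum to one, and are at most $1/(pn)$.

Priority trimming does use outcomes from the whole covariate space. Accordingly, Assumption~\ref{ass:rate} bounds the regression errors everywhere, whereas by \eqref{eq:bias} threshold trimming needs a rate only on the region it keeps. If a region is excluded because unconfoundedness or the regressions are in doubt there, it should be removed before our method is applied.

\section{Conclusion}

We have extended doubly-robust inference after trimming to weak overlap and to rules selected from the data, and we have found the shortest interval available to an analyst who must keep a given fraction of the sample. Two questions remain.

\paragraph{Trimming a vanishing fraction}
Our bounds hold for each fixed $p<1$. If $p\to1$ and $\E k(X)=\infty$, then $V^*(p)$ diverges, and a different analysis is needed.

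\paragraph{Structured regressions}
The bias term in Theorem~\ref{thm:lower} assumes that nothing is known about the regressions beyond their $L^2$ errors. Smoothness or sparsity may reduce this term and change the best rule.

\begin{thebibliography}{99}
\small
\bibitem[Armstrong and Koles\'ar(2018a)]{ak} T.~B. Armstrong and M.~Koles\'ar. Optimal inference in a class of regression models. \emph{Econometrica}, 86:655--683, 2018a.
\bibitem[Armstrong and Koles\'ar(2018b)]{snoop} T.~B. Armstrong and M.~Koles\'ar. A simple adjustment for bandwidth snooping. \emph{Review of Economic Studies}, 85:732--765, 2018b.
\bibitem[Balakrishnan et~al.(2023)]{bkw} S.~Balakrishnan, E.~H. Kennedy, and L.~Wasserman. The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116, 2023.
\bibitem[Branson et~al.(2023)]{branson} Z.~Branson, E.~H. Kennedy, S.~Balakrishnan, and L.~Wasserman. Causal effect estimation after propensity score trimming with continuous treatments. arXiv:2309.00706, 2023.
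\bibitem[Chernozhukov et~al.(2014a)]{cck} V.~Chernozhukov, D.~Chetverikov, and K.~Kato. Gaussian approximation of suprema of empirical processes. \emph{Annals of Statistics}, 42:1564--1597, 2014a.
\bibitem[Chernozhukov et~al.(2014b)]{anti} V.~Chernozhukov, D.~Chetverikov, and K.~Kato. Anti-concentration and honest, adaptive confidence bands. \emph{Annals of Statistics}, 42:1787--1818, 2014b.
\bibitem[Chernozhukov et~al.(2018)]{dml} V.~Chernozhukov, D.~Chetverikov, M.~Demirer, E.~Duflo, C.~Hansen, W.~Newey, and J.~Robins. Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal}, 21:C1--C68, 2018.
\bibitem[Crump et~al.(2006)]{crump06} R.~K. Crump, V.~J. Hotz, G.~W. Imbens, and O.~A. Mitnik. Moving the goalposts: addressing limited overlap in the estimation of average treatment effects by changing the estimand. NBER Technical Working Paper 330, 2006.
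\bibitem[Crump et~al.(2009)]{crump} R.~K. Crump, V.~J. Hotz, G.~W. Imbens, and O.~A. Mitnik. Dealing with limited overlap in estimation of average treatment effects. \emph{Biometrika}, 96:187--199, 2009.
\bibitem[de~Chaisemartin(2021)]{dc} C.~de~Chaisemartin. The minimax estimator of the average treatment effect, among linear combinations of estimators of bounded conditional average treatment effects. arXiv:2105.08766, 2021.
\bibitem[Donoho(1994)]{donoho} D.~L. Donoho. Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22:238--270, 1994.
\bibitem[Dorn(2025)]{dorn} J.~Dorn. How much weak overlap can doubly robust t-statistics handle? arXiv:2504.13273, 2025.
\bibitem[Duffield et~al.(2007)]{duffield} N.~Duffield, C.~Lund, and M.~Thorup. Priority sampling for estimation of arbitrary subset sums. \emph{Journal of the ACM}, 54(6), 2007.
\bibitem[Fava(2026)]{fava} B.~Fava. Cross-fitting under nonregularity: normality and inference via locality. arXiv:2610.02944, 2026.
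\bibitem[He and Yan(2026)]{he} E.~He and Z.~Yan. Non-normal limits and joint calibration of cross-fitted heterogeneity tests. arXiv:2611.15333, 2026.
\bibitem[Jin and Syrgkanis(2025)]{jin} J.~Jin and V.~Syrgkanis. Structure-agnostic optimality of doubly robust learning for treatment effect estimation. \emph{Conference on Learning Theory}, 2025. arXiv:2402.14264.
\bibitem[Kallus and Santacatterina(2019)]{kallus} N.~Kallus and M.~Santacatterina. Optimal estimation of generalized average treatment effects using kernel optimal matching. arXiv:1908.04748, 2019.
\bibitem[Khan and Ugander(2025)]{ku} S.~Khan and J.~Ugander. Doubly robust and heteroscedasticity-aware sample trimming for causal inference. \emph{Biometrika}, 2025. doi:10.1093/biomet/asae053. Numbering follows arXiv:2210.10171.
\bibitem[Li et~al.(2018)]{li} F.~Li, K.~L. Morgan, and A.~M. Zaslavsky. Balancing covariates via propensity score weighting. \emph{Journal of the American Statistical Association}, 113:390--400, 2018.
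\bibitem[Ma et~al.(2023)]{ma} Y.~Ma, P.~H.~C. Sant'Anna, Y.~Sasaki, and T.~Ura. Doubly robust estimators with weak overlap. arXiv:2304.08974, 2023.
\bibitem[Poirier and S{\l}oczy\'nski(2024)]{poirier} A.~Poirier and T.~S{\l}oczy\'nski. Quantifying the internal validity of weighted estimands. arXiv:2404.14603, 2024.
\bibitem[Robins et~al.(2009)]{robins} J.~Robins, E.~Tchetgen~Tchetgen, L.~Li, and A.~van~der Vaart. Semiparametric minimax rates. \emph{Electronic Journal of Statistics}, 3:1305--1321, 2009.
\bibitem[Sion(1958)]{sion} M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8:171--176, 1958.
\bibitem[Stone(1977)]{stone} C.~J. Stone. Consistent nonparametric regression. \emph{Annals of Statistics}, 5:595--620, 1977.
\bibitem[van~der Vaart and Wellner(1996)]{vw} A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
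\bibitem[Yang and Ding(2018)]{yang} S.~Yang and P.~Ding. Asymptotic inference of causal effects with observational studies trimmed by the estimated propensity scores. \emph{Biometrika}, 105:487--493, 2018.
\end{thebibliography}

\appendix

\section{Proofs}
\label{sec:proofs}

Write $W_i=(X_i,Z_i,Y_i,U_i,g_i)$, and let $Q_nf$ denote the integral over a fresh copy of $W$ under the sampling law. The multipliers $g_i$ matter only for Theorem~\ref{thm:band}.

\subsection{Proof of Theorem~\ref{thm:linear}}

We begin with two lemmas. A class with envelope $F$ is of \emph{VC type} if, for constants $A\ge3$ and $v\ge1$ not depending on $n$, it can be covered by $(A/\delta)^v$ balls of radius $\delta\|F\|_{L^2(Q)}$ in $L^2(Q)$, for every finitely supported $Q$ and $0<\delta\le1$.

VC-subgraph classes of bounded index are of VC type. They remain VC-subgraph, with bounded index, under finite unions, pointwise maxima, monotone transformations, and addition of or multiplication by a fixed function \citep[Section~2.6, especially Theorem~2.6.7 and Lemma~2.6.18]{vw}. Sums and bounded scalar multiples preserve VC type, by combining covers. For either rule, $\hat w_\theta$ is a monotone function of $\max(\hat k/\gamma,\hat\rho/M)$, and $\hat k/\gamma\in\mathcal K_j$. Thus on each fold the functions $\hat w_\theta$, $\hat w_\theta^2$ and $\one\{U\le\hat w_\theta\}$ range over VC-subgraph classes determined without that fold, as do the $w_\theta$. All classes used below are therefore of VC type.

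\begin{lemma}
\label{lem:max}
Fix $m\ge1$ units in one fold, and let $\mathbb Gf=m^{-1/2}\sum_i\{f(W_i)-Q_nf\}$, summed over these units. Let $\mathcal F$ be determined without that fold, and be of VC type with envelope $F=C(1+|g|)(1+|\eps|+\hat D)$ for a constant $C\ge1$. Under Assumption~\ref{ass:mu}, $\sup_{\mathcal F}|\mathbb Gf|=O_P(1)$. If $m\to\infty$ and $\hat\delta=o_P(1)$, then
\[
\sup\{|\mathbb Gf|:f\in\mathcal F,\ Q_nf^2\le\hat\delta\}=o_P(1).
\]
\end{lemma}

\begin{proof}
Condition on everything outside the fold, and let $\|F\|_2=(Q_nF^2)^{1/2}$. For $0<\sigma\le\|F\|_2$, Corollary~5.1 of \citet{cck} bounds the expected supremum of $|\mathbb Gf|$ over functions with $Q_nf^2\le\sigma^2$ by a universal constant times
\[
\sigma\sqrt{v\log\frac{A\|F\|_2}\sigma}+v\Bigl\{\frac{\E\max_iF(W_i)^2}m\Bigr\}^{1/2}\log\frac{A\|F\|_2}\sigma .
\]
For some non-random $\delta_n\to0$, the error $\hat D$ for this fold has norm at most $\delta_n$ with probability tending to one. On this event $\|F\|_2$ is bounded, and $\sigma=\|F\|_2$ gives the first claim. If $m\to\infty$, then $\E\max_iF(W_i)^2=o(m)$: the part of $F$ involving $\hat D$ contributes $O(m\delta_n^2)$, and the square of the rest is uniformly integrable. Letting $n\to\infty$ and then $\sigma\to0$ gives the second claim.
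\end{proof}

\begin{lemma}
\label{lem:second}
Suppose that $\|\hat e-e\|=o_P(1)$. Let $(\hat w,w)$ range over a possibly random collection of pairs of $[0,1]$-valued functions with $\hat w\hat\rho\le\bar M$, $w\rho\le\bar M$ and $\sup\P|\hat w-w|=o_P(1)$. Then, uniformly, $Q_n\{(\hat w\hat\kappa-w\kappa)\eps\}^2=o_P(1)$, and both $Q_n(\hat w\hat\kappa\eps)^2$ and $Q_n(w\kappa\eps)^2$ equal $\|w\|_k^2+o_P(1)$.
\end{lemma}

\begin{proof}
We have $|\hat w\hat\kappa-w\kappa|\le\Delta(X)$, where
\[
\Delta=\min\{2\bar M,\ \max_z|\hat\kappa-\kappa|+\rho|\hat w-w|\}.
\]
For every $T$, $\P\Delta\le o_P(1)+T\,\P|\hat w-w|+2\bar M\pr\{\rho(X)>T\}$. Hence $\sup\P\Delta=o_P(1)$. As $\Delta$ is bounded and $\eps^2$ is uniformly integrable, the first claim follows.

The function $e_n\sigma_{1,n}^2=\E_{Q_n}[Z\eps^2\mid X]$ is uniformly integrable and converges in probability, hence in $L^1$, to $e\sigma_1^2$. The control arm is the same. Since $|w\kappa|\le\bar M$, we get $Q_n(w\kappa\eps)^2=\|w\|_k^2+o(1)$ uniformly. The remaining claim follows from the triangle inequality.
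\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(a) Put $d_z=\hat\mu_z-\mu_{z,n}$. Since $\hat\eps=\eps-d_Z$,
\begin{gather*}
\hat\pi_\theta(\hat\tau_\theta-\tau_{\hat S_\theta})=\frac1n\sum_i\hat w_\theta(X_i)\hat\kappa_i\eps_i+\frac1n\sum_iR_\theta(W_i),\\
R_\theta=\one\{U\le\hat w_\theta\}(d_1-d_0)-\hat w_\theta\hat\kappa d_Z .
\end{gather*}
Integrating over $U$ and $Z$ gives
\[
Q_nR_\theta=\P\Bigl[\hat w_\theta\Bigl\{d_1-d_0-\frac{e_nd_1}{\hat e}+\frac{(1-e_n)d_0}{1-\hat e}\Bigr\}\Bigr]=\beta_\theta .
\]
Also $|R_\theta|\le(2+\bar M)\hat D$. The second claim of Lemma~\ref{lem:max}, applied to each fold, proves \eqref{eq:expand}.

We next record that, with the same uniformity,
\begin{equation}
\begin{gathered}
\hat\pi_\theta=\P\hat w_\theta+o_P(1),\\
\hat v_\theta=\frac1n\sum_i\{\hat w_\theta(X_i)\hat\kappa_i\eps_i\}^2+o_P(1)=Q_n(\hat w_\theta\hat\kappa\eps)^2+o_P(1).
\end{gathered}
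\label{eq:lln}
\end{equation}
The first line follows from the first claim of Lemma~\ref{lem:max}. Replacing $\hat\eps_i$ by $\eps_i$ changes $\hat v_\theta^{1/2}$ by at most $\bar M\{n^{-1}\sum_i\hat D(X_i)^2\}^{1/2}$, which is $o_P(1)$ by Markov's inequality applied conditionally on each fold's fits. For the last equality, apply Lemma~\ref{lem:max} to the bounded functions $\hat w_\theta^2\hat\kappa^2\min(\eps^2,T)$, and let $T\to\infty$ using uniform integrability.

(b) We claim that $\sup_\Theta\P|\hat w_\theta-w_\theta|=o_P(1)$. For priority trimming, $w_\theta=1/\max(1,\bar k/\gamma,\rho/M)$, so
\[
|\hat w_\theta-w_\theta|\le\min\{1,\ |\hat k-\bar k|/\gamma+|\hat\rho-\rho|/M\},
\]
and $\gamma$ and $M$ are bounded below on $\Theta$. For threshold trimming and any $\delta>0$,
\[
\P|\hat w_\theta-w_\theta|\le\P\one\{|\hat k-\bar k|+|\hat\rho-\rho|>\delta\}+\P\one\{|\bar k-\gamma|\le\delta\}+\P\one\{|\rho-M|\le\delta\}.
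\]
The first term is $o_P(1)$. The other two tend to zero with $\delta$, uniformly on $\Theta$, by compactness and the absence of atoms. This proves the claim. By dominated convergence, $\theta\mapsto w_\theta$ is also continuous from $\Theta$ to $L^1(\P)$.

The limits of $\hat\pi_\theta$ and $\hat v_\theta$ now follow from \eqref{eq:lln} and Lemma~\ref{lem:second}. The functions $(\hat w_\theta\hat\kappa-w_{\theta'}\kappa)\eps$ have mean zero. By Lemma~\ref{lem:second}, their second moments are uniformly $o_P(1)$ when $\theta'=\theta\in\Theta$, and also when $(\theta,\theta')=(\hat\theta,\bar\theta)$. Lemma~\ref{lem:max} and part (a) give both expansions.

(c) Let $I_0$ be the exceptional set of units. Let $\mathcal G$ be generated by all $(X_i,Z_i,U_i)$, the outcomes in $I_0$, and any independent randomness used in fitting. The coefficients $c_i=\hat w_{\hat\theta}(X_i)\hat\kappa_i$ are $\mathcal G$-measurable and bounded by $\bar M$. The first claim of Lemma~\ref{lem:max}, applied to the units of $I_0$ in each fold, gives $\sum_{i\in I_0}c_i\eps_i=O_P(|I_0|^{1/2})=o_P(\sqrt n)$.

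Given $\mathcal G$, the other $c_i\eps_i$ are independent and centered. Put $v_n=n^{-1}\sum_{i\notin I_0}c_i^2\E[\eps_i^2\mid\mathcal G]$. By \eqref{eq:lln}, $\hat v_{\hat\theta}=n^{-1}\sum_{i\notin I_0}c_i^2\eps_i^2+o_P(1)$. Truncating $\eps_i^2$ and applying Chebyshev's inequality given $\mathcal G$ shows that this equals $v_n+o_P(1)$. In particular $1/v_n=O_P(1)$. For $\delta>0$, the conditional Lindeberg sum is at most
\[
\frac{\bar M^2}n\sum_{i\notin I_0}\E\bigl[\eps_i^2\one\{\bar M|\eps_i|>\delta\sqrt n\}\mid\mathcal G\bigr],
\]
whose expectation tends to zero. Lindeberg's theorem, applied conditionally, shows that $\sum_ic_i\eps_i/(n\hat v_{\hat\theta})^{1/2}$ is asymptotically standard normal. Part (a) completes the proof.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:frontier} and Theorem~\ref{thm:short}}

We first study the deterministic problem \eqref{eq:L}.

\begin{lemma}
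\label{lem:water}
Let $c:\mathcal X\to(0,1]$ and $0<p\le\P c$. There is $\gamma\in(0,\infty]$ such that $v=\min(c,\gamma/k)$ has mean $p$. Every $w$ with $0\le w\le c$ and mean $p$ satisfies $\|w\|_k^2\ge\|v\|_k^2+\|w-v\|_k^2$.
\end{lemma}

\begin{proof}
If $p=\P c$, take $\gamma=\infty$; then $w=v=c$ almost surely. Otherwise a finite $\gamma$ exists by continuity. At each point, either $vk=\gamma$, or $vk<\gamma$ and $w\le c=v$. Hence $(w-v)vk\ge\gamma(w-v)$, and so
\[
w^2k\ge v^2k+(w-v)^2k+2\gamma(w-v).
\]
Now integrate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frontier}]
We have $0<w_p^2k\le\gamma_p$. Lemma~\ref{lem:water}, applied with $c=1$ to $pw/\P w$, gives the minimum, and shows that it is attained only if $w$ is proportional to $w_p$. As $w_p>0$ almost surely, this excludes $w=\one_A$ when $\pr(X\in A)<1$.
\end{proof}

Both $H$ and $\tilde H$ are continuous, convex, positively homogeneous and non-decreasing on $[0,\infty)^2$, and
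\begin{equation}
\max(c_\alpha s,B)\le\tilde H(s,B)\le H(s,B).
\label{eq:H}
\end{equation}
To see this for $\tilde H$, write $\tilde H(s,B)=s\,c(B/s)$, where $\Phi\{c(t)-t\}+\Phi\{c(t)+t\}=2-\alpha$. Differentiating gives $c'(t)=\tanh\{tc(t)\}$, which is non-negative and increasing. So $c$ is convex, and hence so is $\tilde H$. Since $\alpha<1/2$, we have $c(t)>t$, and so $\partial\tilde H/\partial s=c-tc'>0$. Finally, $c(0)=c_\alpha$, $0\le c'\le1$ and $c(t)>t$ give \eqref{eq:H}, which gives continuity at $s=0$.

Let $H_*$ be either function, and define
\[
J_\lambda(w)=H_*\{\lambda\|w\|_k,\ (1-\lambda)\|w\rho\|_\infty\},\qquad
\eta_n=n^{-1/2}+r_n,\qquad\lambda_n=n^{-1/2}/\eta_n .
\]
The quantity minimized in \eqref{eq:L} is $\eta_nJ_{\lambda_n}(w)$. Put $\bar w=\min(1,\bar M/\rho)$ and $\mathcal W=\{w:0\le w\le1,\ \P w=p\}$. On $\mathcal W$ we have $\|w\|_k\ge\|w_p\|_k$ and $\|w\rho\|_\infty\ge4p$, so $J_\lambda$ is bounded away from zero there. Since $\|w\|_k\le\|w\rho\|_\infty\|\eps\|$, it is at most a constant times $\|w\rho\|_\infty$. Both bounds are uniform in $\lambda\in[0,1]$.

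\begin{lemma}
\label{lem:cap}
The infimum of $J_\lambda$ over $\{w\in\mathcal W:w\le\bar w\}$, divided by its infimum over $\mathcal W$, equals one if $\bar M\ge\|w_p\rho\|_\infty$. It always tends to one as $\bar M\to\infty$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
In the first case, $w_p\le\bar w$, and any $w\in\mathcal W$ that violates this constraint is no better than $w_p$ in either norm. In general, choose $M_0$ so that $w^0=\min(1,M_0/\rho)$ has mean greater than $p$. Given $\delta\in(0,1)$, let $\bar M\ge M_0$ satisfy $\pr\{\rho(X)>\bar M\}\le\delta(\P w^0-p)$. For $w\in\mathcal W$, the function $w'=(1-\delta)\min(w,\bar w)+\delta w^0$ is at most $\bar w$ and has mean at least $p$. It satisfies $J_\lambda(w')\le J_\lambda(w)+\delta J_\lambda(w^0)$. Scale $w'$ down to mean $p$, and use the two uniform bounds above.
\end{proof}

In the rest of this subsection $H_*=H$. Write $J_n=J_{\lambda_n}$ and $J_n^*=pL_n(p,\bar M)/\eta_n$. Fix non-random $w_n^*\in\mathcal W$ with $w_n^*\le\bar w$ and $J_n(w_n^*)\le J_n^*+1/n$.

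\begin{lemma}
\label{lem:stable}
Suppose that $\P\bar w>p$. Let $w_n$ be functions of the covariates and the fold, with $0\le w_n\le\bar w$, $\P w_n\to p$ and $J_n(w_n)\le J_n^*+o(1)$. Then $J_n(w_n)=J_n^*+o(1)$ and $\P|w_n-w_n^*|\to0$.
\end{lemma}

\begin{proof}
Mixing $w_n$ with a vanishing proportion of $0$ or of $\bar w$ makes its mean exactly $p$, and changes $J_n(w_n)$ by $o(1)$. So assume $\P w_n=p$. Averaging over folds does not increase the convex function $J_n$. Hence both $w_n$ and $(w_n+w_n^*)/2$ have $J_n\ge J_n^*$. This proves the first claim, and shows that
\begin{equation}
J_n(w_n)+J_n(w_n^*)-J_n(w_n+w_n^*)\to0 .
\label{eq:defect}
\end{equation}
It suffices to prove the second claim along subsequences on which $\lambda_n\to\lambda$.

Suppose $\lambda>0$. The numbers $x=\|w_n\|_k$ and $y=\|w_n^*\|_k$ lie between $\|w_p\|_k$ and $\|\bar w\|_k$. By \eqref{eq:defect} and the triangle inequality for $\|\cdot\|_\infty$, we have $x+y-\|w_n+w_n^*\|_k\to0$. Therefore
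\[
\Bigl\|\frac{w_n}x-\frac{w_n^*}y\Bigr\|_k^2=\frac{(x+y)^2-\|w_n+w_n^*\|_k^2}{xy}\to0 .
\]
Since $k>0$ and the functions are bounded, $\P|w_n-(x/y)w_n^*|\to0$. Comparing means gives $x/y\to1$, and the claim follows.

Suppose $\lambda=0$. Choose $M_p<\bar M$ so that $w^0=\min(1,M_p/\rho)$ has mean $p$. Then $J_n^*\le J_n(w^0)\le M_p+o(1)$. Hence $\|w_n\rho\|_\infty\le M_p+o(1)$, and so $w_n\le w^0+o(1)$ uniformly, outside a null set. The means are equal, so $\P|w_n-w^0|\to0$. The same holds for $w_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The union of the classes for the scores on the menu satisfies Assumption~\ref{ass:fit}. So \eqref{eq:expand} and \eqref{eq:lln} hold uniformly over candidates. Also $\|\hat e-e\|=o_P(1)$. The proof has three steps.

\emph{Step 1: some candidate is short.} Fix $\delta\in(0,1)$ and put $w'=(1-\delta)w_n^*+\delta\bar w$. Its mean $p'>p$ does not depend on $n$, and $M_n=\|w'\rho\|_\infty$ lies in $[4p,\bar M]$. Lemma~\ref{lem:water} with $c=\min(1,M_n/\rho)$ gives $\gamma_n\ge\gamma_p$ such that $\min(1,\gamma_n/k,M_n/\rho)$ has mean $p'$ and $k$-norm at most $\|w'\|_k$. The cut-offs $\theta_n=(\gamma_n,M_n)$ stay in a compact set. By Theorem~\ref{thm:linear}(b), priority trimming with the consistent score and these cut-offs is a candidate with probability tending to one, and
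\[
p\hat\ell_{\theta_n}/\eta_n\le J_n(w')+o_P(1)\le J_n^*+\delta J_n(\bar w)+o_P(1).
\]
As $\delta$ is arbitrary, $p\hat\ell/\eta_n\le J_n^*+o_P(1)$.

\emph{Step 2: the selected candidate is nearly non-random.} Let $\hat w,\hat\pi,\hat v,\hat s,\hat M,\hat\beta$ belong to it. Put $t=p/\hat\pi\in[p,1]$ and $w^\circ=t\min(\hat w,\hat M/\rho)\le\bar w$. Since $\hat w\le\hat M/\hat\rho$ and $|1/\hat\rho-1/\rho|\le|\hat e-e|$,
\[
0\le t\hat w-w^\circ\le\bar M|\hat e-e| .
\]
By \eqref{eq:lln} and Lemma~\ref{lem:second}, $\P w^\circ=p+o_P(1)$ and $\|w^\circ\|_k^2=t^2\hat v+o_P(1)$. Also $\|w^\circ\rho\|_\infty\le t\hat M$. Hence
\[
J_n(w^\circ)\le p\hat\ell/\eta_n+o_P(1)\le J_n^*+o_P(1).
\]
With probability tending to one, these error terms are bounded by a non-random null sequence. Lemma~\ref{lem:stable} applies to every sequence of functions obeying such bounds. It follows that $p\hat\ell/\eta_n=J_n^*+o_P(1)$ and $\P|t\hat w-w_n^*|=o_P(1)$. The first statement is the claim about length, since $J_n^*$ is bounded away from zero.

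\emph{Step 3: coverage.} Apply Lemmas~\ref{lem:max} and~\ref{lem:second} to the mean-zero functions $(t\hat w_\theta\hat\kappa-w_n^*\kappa)\eps$, with $t$ ranging over $[p,1]$. Together with \eqref{eq:expand} and \eqref{eq:lln}, they give
\[
\hat\tau-\tau_{\hat S}=\frac1{pn}\sum_iw_n^*(X_i)\kappa_i\eps_i+\frac{\hat\beta}{\hat\pi}+o_P(n^{-1/2}),\qquad
\hat s=\frac{\|w_n^*\|_k+o_P(1)}{p\sqrt n}.
\]
The summands are independent and bounded by $\bar M|\eps_i|$, and $\|w_n^*\|_k\ge\|w_p\|_k>0$. By Lindeberg's theorem, the leading term divided by $\hat s$ is asymptotically standard normal. By \eqref{eq:bias}, $|\hat\beta|\le\hat Mr_n+o_P(n^{-1/2})$. Both tail bounds follow. For the last statement of the theorem, take $w_n^*=w_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The main task is to find one family of perturbations that moves $\tau_S$ for every large subset at once. In Lemma~\ref{lem:dual} and Steps~1--3 below, $\eps$ and $\tau$ refer to $\P$.

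Let $\eps^{(l)}$ be $\eps$ clipped to $[-l,l]$. Let $\mathcal X_l$ be the set of $x$ with $\rho(x)\le l$ and, for both $z$, $\sigma_z^2(x)\le l$ and $\E[\eps\eps^{(l)}\mid X=x,Z=z]\ge1/l$. These sets increase to a set of probability one. Among bounded functions that vanish for $x$ outside some $\mathcal X_l$, consider the two convex sets
\[
\mathcal U=\{u(x,z,y):\E[u\mid X,Z]=0,\ \P u^2<1\},\qquad\mathcal Q=\{q(x):q\ge0,\ \P q<1\}.
\]
For $u\in\mathcal U$, the functions $h_{u,z}=\E[u\eps\mid X,Z=z]$ and $h_u=h_{u,1}-h_{u,0}$ are bounded. For $0\le w\le1$,
\begin{equation}
\sup_{u\in\mathcal U}\P(wh_u)=\|w\|_k,\qquad\sup_{q\in\mathcal Q}\P(w\rho q)=\|w\rho\|_\infty .
\label{eq:dual}
\end{equation}
Indeed, $\P(wh_u)=\P(w\kappa\eps u)\le\|w\|_k$. Equality is approached by taking $u$ proportional to $\one_{\mathcal X_l}w\kappa(\eps^{(m)}-\E[\eps^{(m)}\mid X,Z])$, and letting $m\to\infty$ and then $l\to\infty$. The second identity is the duality between $L^1$ and $L^\infty$.

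\begin{lemma}
\label{lem:dual}
Let $\lambda\in[0,1]$ and $p\ell<\inf_{\mathcal W}J_\lambda$. There are $u\in\mathcal U$, $q\in\mathcal Q$ and $\ell'>\ell$ such that, with probability tending to one under $\P$, every $S$ with $|S|\ge pn$ satisfies
\begin{equation}
H_*\{\lambda|(h_u)_S|,\ (1-\lambda)(\rho q)_S\}\ge\ell' .
\label{eq:cert}
\end{equation}
\end{lemma}

\begin{proof}
The function $H_*$ is the supremum of its linear minorants $\nu_1s+\nu_2B$ with $\nu_1,\nu_2\ge0$. Let $\mathcal C$ consist of the functions $f=\nu_1\lambda h_u+\nu_2(1-\lambda)\rho q$, over all such minorants, $u\in\mathcal U$ and $q\in\mathcal Q$. This set is convex. By \eqref{eq:dual}, $\sup_{f\in\mathcal C}\P(wf)=J_\lambda(w)$.

The set $\mathcal W$ is convex and weakly compact in $L^2(\P)$. For a function that is affine and continuous in each variable on a product of two convex sets, the first compact, the minimum over the first and the supremum over the second can be exchanged \citep{sion}. So there are $f\in\mathcal C$ and $\ell'>\ell$ with $\min_{\mathcal W}\P(wf)>p\ell'$.

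Let $c$ be a $p$-quantile of $f(X)$. For every $S$ with $|S|\ge pn$,
\[
f_S\ge c-\frac1{pn}\sum_{i=1}^n\{c-f(X_i)\}_+ .
\]
The right side converges in probability to $c-\P(c-f)_+/p$. This equals $\P(wf)/p$ for the $w\in\mathcal W$ that is $1$ on $\{f<c\}$, $0$ on $\{f>c\}$ and constant on $\{f=c\}$. So the limit exceeds $\ell'$. Finally, the left side of \eqref{eq:cert} is at least $f_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $H_*=\tilde H$ for (a) and $H_*=H$ for (b). Suppose that the bound fails along a subsequence, on which we may assume $\lambda_n\to\lambda$. By Lemma~\ref{lem:cap}, $\inf_{\mathcal W}J_\lambda$ is approached by functions with both norms finite, so $\limsup_n\inf_{\mathcal W}J_{\lambda_n}\le\inf_{\mathcal W}J_\lambda$. Hence eventually $\ell_n\le\eta_n\ell$, for some $\ell$ with $p\ell<\inf_{\mathcal W}J_\lambda$. Take $u,q,\ell'$ from Lemma~\ref{lem:dual}. If $b_n\equiv0$, then $\lambda=1$ and we take $q=0$.

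If (c) fails, put $\eta_n=n^{-1/2}$, $\lambda=1$, $q=0$ and $H_*=\tilde H$. Along a subsequence $\ell_n\le\eta_n\ell$ with $\ell<c_\alpha V_A^{1/2}$. Now $(h_u)_S\to\P(\one_Ah_u)/\P\one_A$ in probability, so \eqref{eq:dual} supplies $u$ and $\ell'>\ell$ for which the selected set satisfies \eqref{eq:cert} with probability tending to one.

In all three cases, let $\mathcal E_n$ be the event that \eqref{eq:cert} holds for the selected set and that the half-length is at most $\eta_n\ell$. Its probability under $\P$ tends to one.

\emph{Step 1: the alternatives.} Choose $l$ so that $u$ and $q$ vanish outside $\mathcal X_l$. On $\mathcal X_l$ put
\[
\psi=\frac{\eps^{(l)}-\E[\eps^{(l)}\mid X,Z]}{\E[\eps\eps^{(l)}\mid X,Z]} .
\]
This function is bounded, with $\E[\psi\mid X,Z]=0$ and $\E[\psi\eps\mid X,Z]=1$. If $q\ne0$, partition $\mathcal X$ into finitely many cells of probability at most $n^{-3}$, and let $\omega:\mathcal X\to\{-1,1\}$ be constant on cells. If $q=0$, no partition is needed. For fixed $t\in\R$, $\zeta\in\{-1,1\}$ and large $n$, define $Q=Q_{t,\zeta,\omega}$ by
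\[
\frac{dQ}{d\P}=1+\frac{tu}{\sqrt n}+\omega\sqrt q\,(b_n\kappa-\zeta a_n\psi).
\]
This density tends to one uniformly and has conditional mean one given $X$. Direct integration gives
\[
e_Q=e+b_n\omega\sqrt q,\qquad
\mu_{z,Q}-\mu_z=\frac{tn^{-1/2}h_{u,z}-\zeta a_n\omega\sqrt q}{1+b_n\omega\sqrt q\,\kappa(\cdot,z)} .
\]
These laws therefore approach $\P$. Since $\P q<1$ and $n^{-1/2}=o(a_n)$, they are compatible, for every sequence of signs $\omega$. Expand the denominator and subtract the two arms. The terms $\zeta a_n\omega\sqrt q$ cancel, and $\kappa(\cdot,1)-\kappa(\cdot,0)=\rho$. Uniformly in $x$ and $\omega$, we obtain
\begin{equation}
\tau_Q-\tau=\frac{th_u}{\sqrt n}+\zeta a_nb_n\rho q+o(\eta_n)=\eta_n\{t\lambda h_u+\zeta(1-\lambda)\rho q+o(1)\}.
\label{eq:shift}
\end{equation}

Now give the cells independent fair signs. If no two $X_i$ share a cell, the likelihood ratio of the sample, averaged over $\omega$, equals
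\[
\mathcal L_{n,t}=\prod_i\{1+tn^{-1/2}u(W_i)\}.
\]
Two units share a cell with probability at most $1/n$ under all the laws involved. So, for either $\zeta$, the mixture is within $1/n$ in total variation of the law with likelihood ratio $\mathcal L_{n,t}$.

\emph{Step 2: a consequence of coverage.} Define the bounded statistics $s=\lambda(h_u)_S$ and $B=(1-\lambda)(\rho q)_S$. Write the midpoint of the interval as $\tau_S+\eta_nm$. Fix $\ell''\in(\ell,\ell')$ and put
\[
\Lambda(t)=\begin{cases}
\frac12\sum_\zeta\one\{|ts+\zeta B-m|>\ell''\}&\text{for (a) and (c)},\\[2pt]
\sum_\zeta\one\{\zeta(ts+\zeta B-m)>\ell''\}&\text{for (b)}.
\end{cases}
\]
By \eqref{eq:shift}, on $\mathcal E_n$ and for large $n$, each indicator implies that the interval misses its target under $Q_{t,\zeta,\omega}$. In case (b), $\zeta$ determines the side of the miss. The coverage hypothesis holds uniformly in $\omega$, because we may choose the worst $\omega$ for each $n$. Averaging over $\omega$ gives, for every $t$,
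\begin{equation}
\limsup_n\E_\P[\mathcal L_{n,t}\one_{\mathcal E_n}\Lambda(t)]\le\alpha .
\label{eq:miss}
\end{equation}

\emph{Step 3: the contradiction.} Let $\phi$ be the standard normal density. We claim that there is a constant $\alpha'>\alpha$ such that, on $\mathcal E_n$,
\begin{equation}
\int\phi(t-x)\Lambda(t)\,dt\ge\alpha'\quad\text{for all }x\in\R .
\label{eq:post}
\end{equation}
If $B>\ell''$, at least one indicator equals one for every $t$, and the integral is at least $1/2$. If $B\le\ell''$, then \eqref{eq:H} and \eqref{eq:cert} give $|s|\ge(\ell'-\ell'')/c_\alpha$. Put $y=(xs-m)/|s|$, and for $v\ge0$ let $\Psi_y(v)=\pr\{|N(y,1)|>v\}$. The integral equals
\[
\frac12\Psi_y\Bigl(\frac{\ell''-B}{|s|}\Bigr)+\frac12\Psi_y\Bigl(\frac{\ell''+B}{|s|}\Bigr)\ \text{ for (a) and (c)},\qquad
\Psi_y\Bigl(\frac{\ell''-B}{|s|}\Bigr)\ \text{ for (b)}.
\]
Each expression is smallest at $y=0$. There it exceeds $\alpha$, because $\ell''<H_*(|s|,B)$. The values at $y=0$ are continuous on the compact set of pairs $(|s|,B)$ with $|s|\le\|h_u\|_\infty$, $0\le B\le\ell''$ and $H_*(|s|,B)\ge\ell'$. This proves \eqref{eq:post}.

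Put $I=\P u^2<1$ and $\Delta_n=n^{-1/2}\sum_iu(W_i)$, so that $\Delta_n\xrightarrow{d}\Delta\sim N(0,I)$. Since $u$ is bounded, Taylor expansion gives $\mathcal L_{n,t}=\exp(t\Delta_n-t^2I/2)+o_P(1)$. The second moments of $\mathcal L_{n,t}$ and of the exponential are bounded, uniformly for bounded $t$. Hence \eqref{eq:miss} also holds with the exponential in place of $\mathcal L_{n,t}$. If $\pi$ is the density of $N\{0,1/(1-I)\}$, then
\[
\pi(t)\exp(tx-t^2I/2)=\sqrt{1-I}\,\exp(x^2/2)\,\phi(t-x).
\]
Integrate \eqref{eq:miss} against $\pi$ over $[-R,R]$, by the reverse Fatou lemma, and use \eqref{eq:post} and $\Lambda\le2$. This gives $\limsup_n\E_\P[\one_{\mathcal E_n}f_R(\Delta_n)]\le\alpha$, where
\[
f_R(x)=\sqrt{1-I}\,\exp(x^2/2)\Bigl\{\alpha'-2\int_{|t|>R}\phi(t-x)\,dt\Bigr\}_+ .
\]
As $f_R$ is continuous and non-negative, $\E f_R(\Delta)\le\alpha$. But $\E\exp(\Delta^2/2)=(1-I)^{-1/2}$, so $\E f_R(\Delta)\to\alpha'$ as $R\to\infty$ by monotone convergence. This contradiction proves (a), (b) and (c).

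\emph{Step 4: sharpness.} Use $\hat\mu_z=\mu_z$, $\hat e=e$ and $\hat k=k$. Assumptions~\ref{ass:fit}--\ref{ass:rate} then hold along every compatible sequence. For (b), apply Lemma~\ref{lem:cap} with $\bar M$ large, together with Theorem~\ref{thm:short}, whose proof is unchanged if only priority candidates are allowed.

For (a), repeat the construction in Step~1 of that proof with $\tilde H$. With Lemma~\ref{lem:cap}, it gives non-random cut-offs $\theta_n=(\gamma_n,M_n)$ in a compact set, such that $\P w_{\theta_n}=p'>p$ and
\[
\chi_n:=\tilde H(n^{-1/2}\|w_{\theta_n}\|_k,\ M_nr_n)\le(1+\delta)p\tilde L_n(p)
\]
for large $n$. Report $\hat\tau_{\theta_n}\pm\chi_n/\hat\pi_{\theta_n}$. We have $\hat\pi_{\theta_n}\ge p$ with probability tending to one. In \eqref{eq:expand}, $\beta_{\theta_n}$ is now non-random and at most $M_nr_n$ in absolute value. The other terms, divided by $n^{-1/2}\|w_{\theta_n}\|_k$, converge to a standard normal, and their distribution function converges uniformly. By the definition and monotonicity of $\tilde H$, the coverage is at least $1-\alpha-o(1)$.
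\end{proof}

\subsection{Proof of Theorem~\ref{thm:band}}

\begin{proof}
The class $\{w_\theta\kappa\eps:\theta\in\Theta\}$ is of VC type with a square-integrable envelope, so it is Donsker \citep[Theorem~2.5.2]{vw}. Let $G_\theta$ be its Gaussian limit. Since $|w_\theta\kappa|\le\bar M$, the condition $\inf_\Theta\|w_\theta\|_k>0$ implies $\inf_\Theta\P w_\theta>0$. Theorem~\ref{thm:linear}(b) therefore gives
\[
\sup_\Theta|\hat\tau_\theta-\tau_{\hat S_\theta}|/\hat s_\theta\xrightarrow{d}\Gamma:=\sup_\Theta|G_\theta|/\|w_\theta\|_k .
\]
The functions $g(\hat w_\theta\hat\kappa\hat\eps-w_\theta\kappa\eps)$ have mean zero. By Assumption~\ref{ass:mu} and Lemma~\ref{lem:second}, their second moments are uniformly $o_P(1)$. By Lemma~\ref{lem:max}, the process $n^{-1/2}\sum_ig_i\hat w_\theta(X_i)\hat\kappa_i\hat\eps_i$ is thus uniformly within $o_P(1)$ of $n^{-1/2}\sum_ig_iw_\theta(X_i)\kappa_i\eps_i$. For a Donsker class, this last process converges to $G$ conditionally on the data, in probability \citep[Theorem~2.9.6]{vw}.

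Finally, $\Gamma$ is the finite supremum of the absolute value of a separable centered Gaussian process with unit variances, so its distribution function is continuous \citep[Corollary~2.1]{anti}. For every small $\delta>0$, it follows that $\hat c$ lies between the $1-\alpha-\delta$ and $1-\alpha+\delta$ quantiles of $\Gamma$ with probability tending to one. This proves the theorem.
\end{proof}

\end{document}
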